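\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Line}{\mathsf{Line}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\com}{\mathsf{com}}
\newcommand{\fcom}{\mathsf{fcom}}
\newcommand{\fil}{\mathsf{fill}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\elim}{\mathsf{elim}}

\title{Higher Inductive Types in Cubical Sets without Diagonals}
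\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cubical set model of Bezem, Coquand, and Huber was the first constructive model of univalence. Its cube
category has no diagonals, and for this reason it has been thought unable to interpret higher inductive types.
We prove, constructively, that it does interpret them, with no change to its types or universes. We treat a
general schema that allows indices, infinitary recursive arguments, and constructors of any dimension. The
resulting types have dependent eliminators, commute strictly with substitution, and stay in the universe of
their parameters. In particular, the model validates the rules of the HoTT Book for pushouts, truncations, and
localizations.

We also identify what the missing diagonals do obstruct. A \emph{judgmental} computation rule for path
constructors, stated with the model's native paths, can be arranged classically, but already for the circle it
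implies excluded middle.
\end{abstract}

\section{Introduction}

Bezem, Coquand, and Huber \cite{bch14,huber,bch19} interpret univalent type theory in cubical sets whose
dimension names are \emph{affine}: a name may be renamed or replaced by an endpoint, but two names may not be
identified. We call this the \emph{BCH model}. Later cubical models allow names to be identified
\cite{cchm,abcfhl}, and it is there that higher inductive types were given a constructive meaning
\cite{ch,chm}. The BCH model was left out. Cavallo and Harper \cite[\S9]{ch} record the belief that its lack of
diagonals makes it incompatible with higher inductive types. As far as we know, it has remained open whether
its universes are closed even under suspension.

The first difficulty appears with the circle. To define a map out of the circle in a context $\Gamma$, we are
given a point $b$ and a loop $l$ at $b$, both depending on $\Gamma$. For a cube $\rho$ of $\Gamma$, the loop
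$l(\rho)$ extends in a direction $y$ that is fresh for $\rho$. But the map must be defined at $(\rho,\lp(x))$
even when $\rho$ depends on $x$. The evident value substitutes $x$ for $y$ in $l(\rho)$, which is forbidden.

The second difficulty appears with types that have parameters, such as pushouts. Freely filling all open boxes
over $\Gamma$ is not stable under substitution and does not keep fibers small. The remedy of Cavallo and Harper
\cite{ch}, also found by Coquand, Huber, and M\"ortberg \cite{chm}, is to add as \emph{formal} elements only the
Kan operations that leave the parameters fixed, and to compute coercion along the parameters \emph{by
recursion}. In the BCH model, however, a filler leaves the parameters fixed when its direction is fresh for
$\rho$, and substitution does not reflect freshness. So even these formal fillers are unstable.

We keep the division into formal and recursive operations, but move the dividing line. The category of affine
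cubical sets contains a second interval $\JJ$, which is a Boolean algebra. Variables of type $\JJ$ are ordinary
variables and may be duplicated. We let constructors take their dimension arguments in $\JJ$, and we add formal
composites only along $\JJ$. Every BCH type can compose along $\JJ$, so elimination becomes easy. What is no
longer evident is that the result is a BCH type, since we have added none of the fillers that the model demands.
We compute all of them by recursion, in two passes. The first produces the missing face of an open box, and the
second produces its interior. Here affineness helps us. A family over an affine interval is the same as a span,
so a statement about all \emph{lines} in an inductive type can be proved by ordinary induction.

\medskip\noindent\textbf{Theorem A} (Theorem~\ref{thm:main}, Corollary~\ref{cor:book}).
\emph{Every signature in the sense of Definition~\ref{def:signature} has an inductive type in the BCH model. It
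eliminates into all types of the model, commutes strictly with substitution, and belongs to every universe that
contains its parameters. In particular, the universes of the model are closed under $\mathsf{W}$-types, pushouts,
$n$-truncations, and localizations, with the rules of the HoTT Book \cite{book}. The proof is constructive.}

\medskip
Our eliminators compute strictly on all constructors when these are written with $\JJ$. When a path constructor
is expressed by an identity type or a native path type, its computation rule holds up to a path, as in the HoTT
Book. For native paths, no constructive proof can do better.

\medskip\noindent\textbf{Theorem B} (Theorems~\ref{thm:taboo} and~\ref{thm:classical}).
\emph{If the BCH model has a circle whose recursor computes strictly on the native loop, then every small
proposition is decidable. Assuming excluded middle, all one-dimensional signatures have eliminators that compute
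strictly on native paths.}

\paragraph{Outline}
Section~\ref{sec:model} recalls the model and introduces $\JJ$ and spans. Sections~\ref{sec:schema}
and~\ref{sec:algebras} define signatures and their algebras, and Section~\ref{sec:inductive} constructs initial
algebras. Section~\ref{sec:rules} shows that they are Kan and derives their rules. We give examples in
Section~\ref{sec:examples}, and obtain the rules of the HoTT Book and Theorem B in Section~\ref{sec:hott}.

\section{The BCH Model}\label{sec:model}

We work in constructive set theory with inductive definitions and Grothendieck universes. ``Small'' refers to an
arbitrary fixed universe. Excluded middle is used only in Theorem~\ref{thm:classical}.
Lemmas~\ref{lem:kan}, \ref{lem:lids}, and~\ref{lem:spread} are proved in Appendix~\ref{app}.

\paragraph{Cubical sets}
Let $I,I'$ be finite sets of names. A \emph{substitution} $g:I\to I'$ is a function $I\to I'\sqcup\{0,1\}$ that
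is injective on $g^{-1}(I')$. We write $gh$ for $g$ followed by $h$, and $\varepsilon$ for $0$ or $1$. A
\emph{cubical set} $\Gamma$ consists of sets $\Gamma(I)$ with a functorial action $\rho\mapsto\rho g$. A
\emph{family} $X$ over $\Gamma$ consists of sets $X(\rho)$ with functorial maps $X(\rho)\to X(\rho g)$, and
$\Gamma.X$ is its total space. We use the extensional internal type theory of this presheaf category. Phrases
such as ``is extensible'' always mean that an operation is given, naturally in the ambient context.

Let $y\notin I$, $S\subseteq I$, and $\rho\in\Gamma(I,y)$. An \emph{open box} over $\rho$ is a compatible choice
of elements of $X$ over the faces $x=0$ and $x=1$ for $x\in S$, and over one of the two faces $y=\varepsilon$. A
\emph{Kan structure} assigns to each open box a filler in $X(\rho)$, and commutes with all substitutions that
send $S\cup\{y\}$ to names. The types of the BCH model are the families with a Kan structure, or \emph{Kan
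types}. We use the following facts from \cite{bch14,huber,bch19}. Kan types are closed under $\Pi$, $\Sigma$, and
the native path types recalled below. The latter satisfy function extensionality and the rules of identity types,
with the computation rule holding up to a path. There is a univalent Kan type $U$ such that small Kan types over
$\Gamma$ correspond, naturally in $\Gamma$, to maps $\Gamma\to U$.

\paragraph{Cofibrations}
Let $\Phi(I)$ consist of the decidable sets of substitutions out of $I$ that are closed under postcomposition.
Membership of $g$ in such a set depends only on which names $g$ sends to $0$ and to $1$. So $\Phi(I)$ is the
finite lattice of unions of faces of the $I$-cube. Internally, $\Phi$ is a lattice of propositions, which we call
\emph{cofibrations}. A type $X$ is \emph{extensible} if for all $\varphi:\Phi$ and $u:[\varphi]\to X$ there is
$\ext(\varphi,u):X$ equal to $u$ on $\varphi$.

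\paragraph{Lines}
Put $(P\Gamma)(I)=\Gamma(I,y)$ for a fresh name $y$. An element $\gamma:P\Gamma$ is a \emph{line}, with
\emph{ends} $\gamma_\varepsilon=\gamma(\varepsilon/y)$. Weakening by $y$ gives the \emph{constant} lines. For a
family $X$ over $\Gamma$, let $X_\ell(\gamma;x_0,x_1)$ be the type of lines in $X$ over $\gamma$ with ends $x_0$
and $x_1$. The native path type $\Line_X(x_0,x_1)$ is the case where $\gamma$ is constant. Write
\[
X^{\to}(\gamma;x_0)=\sum_{x_1}X_\ell(\gamma;x_0,x_1),\qquad
X^{\leftarrow}(\gamma;x_1)=\sum_{x_0}X_\ell(\gamma;x_0,x_1).
\]
For a line $\varphi:P\Phi$, let $\forall\varphi:\Phi$ be the proposition that $\varphi$ is the constant line at
$\top$. It implies $\varphi_0$ and $\varphi_1$.

\begin{lemma}[Kan types]\label{lem:kan}
A family $X$ is Kan if and only if $X^\to$ and $X^\leftarrow$ are extensible. Both conversions commute with
substitution in $\Gamma$.
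\end{lemma}

We also need a weaker notion. A family $X$ \emph{has lids} if for all $\gamma$, $x_0$, $\varphi$, and
$u:[\varphi]\to X^\to(\gamma;x_0)$ there is an element of $X(\gamma_1)$ equal on $\varphi$ to the end $u_1$.
Kan types have lids.

\paragraph{A structural interval}
Let $\JJ(I)$ be the Boolean algebra of functions $\{0,1\}^I\to\{0,1\}$. Each name in $I$ is an element of
$\JJ(I)$, and every equation in $\JJ$ is a cofibration. From now on a \emph{path} is a function out of $\JJ$, and
$\Path(a,b)$ is the type of possibly dependent paths from $a$ to $b$. Evaluation at a fresh name turns a path $p$
into a line $\res(p)$ with the same ends.

A family $R$ \emph{has composition over} a type $K$ if for all
\[
p:\JJ\to K,\qquad \varphi:\Phi,\qquad u:\prod_{j:\JJ}\,[\varphi\vee j=0]\to R(p\,j)
\]
there is $\com(p,\varphi,u):R(p\,1)$ equal to $u\,1$ on $\varphi$. The ambient context is held fixed here, and
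only the argument in $K$ moves. A type has composition if it does so over $1$. The \emph{filler}
\[
\fil(p,\varphi,u)\,j=\com\bigl(\lambda i.\,p(i\wedge j),\ \varphi\vee j=0,\ \lambda i.\,u(i\wedge j)\bigr)
\]
is a path over $p$ that extends $u$ and ends at the composite. A \emph{contraction} of $K$ is a point $\bar k$
together with, for every $k:K$, a path $j\mapsto k^j$ from $\bar k$ to $k$.

\begin{proposition}\label{prop:standard}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Families with composition are closed under reindexing, $\Sigma$, $\Pi$, and $\Path$. The first projection
from a $\Sigma$-type preserves composites.
\item A family of extensible types has composition. Extensible types are closed under $\Sigma$ and under
arbitrary products.
\item A type with composition is extensible if and only if it has a contraction.
\item If $Q$ has composition and $q:Q$, then $\sum_{x:Q}\Path(q,x)$ is extensible.
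\item If $Q$ has composition over an extensible type $K$, $k:K$, and $x:Q\,k$, then
$\sum_{q:\prod_K Q}\Path(q\,k,x)$ is extensible.
\end{enumerate}
\end{proposition}

Parts (a)--(d) are constructions of \cite{cchm}; see \cite{op} for their internal form. They use only a De Morgan
algebra with distinct endpoints and a lattice of cofibrations containing the endpoint equations. By (c), part (e)
says that evaluation at a point of a contractible type is an equivalence. The usual proof of this needs only
$\Pi$, $\Sigma$, paths, and function extensionality.

\begin{lemma}[Lids]\label{lem:lids}
If $X$ has lids, then $X$ has composition over $\Gamma$, and $X_\ell$ has composition over the type of triples
$(\gamma,x_0,x_1)$. If $X$ is Kan, then so is $X_\ell$.
\end{lemma}

The next lemma solves an extension problem at the center of a contractible type and carries the solution
everywhere else.

\begin{lemma}[Spreading]\label{lem:spread}
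Let $K$ have a contraction, and let $\chi:K\to\Phi$ be such that $\chi(k)$ implies $\chi(k^j)$ for all $j$. Let
$R(v,k)$ have composition over $k:K$ for each $v:V$, and let $\sum_v R(v,\bar k)$ be extensible. Suppose given
$v^\circ:V$ on $\chi(\bar k)$, and $e^\circ(k):R(v^\circ,k)$ on $\chi(k)$ for each $k$. Then these extend to
$v:V$ and $e:\prod_k R(v,k)$.
\end{lemma}

A \emph{boundary formula} $\xi:\JJ^n\to\Phi$ is a finite disjunction of equations between Boolean expressions in
the $n$ arguments.

\begin{lemma}[Mixing]\label{lem:mix}
Fix one end of a line in $\JJ^n$, and let $\bar r$ be the constant line at that end. Then
$r^j=(\neg j\wedge\bar r)\vee(j\wedge r)$ is a contraction of the type of lines $r$ with that end. For every
boundary formula $\xi$, the cofibration $\forall\xi(r)$ implies $\forall\xi(r^j)$.
\end{lemma}
\begin{proof}
The first claim is immediate. If $\xi(r)=\top$ at some stage, then one equation of $\xi$ holds for $r$, and hence
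for $\bar r$. At each vertex of the cube, the tuple $r^j$ takes the value of $r$ or that of $\bar r$. So the
equation holds for $r^j$.
\end{proof}

\paragraph{Spans}
For a cubical set $\Xi$, the \emph{affine cylinder} $\Xi\otimes\II$ has as $I$-cubes the pairs
$(\gamma,\varepsilon)$ with $\gamma\in\Xi(I)$ and the pairs $(\gamma,y)$ with $y\in I$ and $\gamma\in\Xi(I-y)$.

\begin{lemma}[Spans]\label{lem:span}
A family $Z$ over $\Xi\otimes\II$ is equivalently a triple of families $Z_0$, $Z_1$, and $Z_\ell(z_0,z_1)$ in
context $\Xi$, naturally in $\Xi$. A section consists of sections at the two ends and a line between them.
Dependent sums are computed componentwise, and dependent products by
\[
\Bigl(\prod_B Y\Bigr)_\varepsilon=\prod_{B_\varepsilon}Y_\varepsilon,\qquad
\Bigl(\prod_B Y\Bigr)_\ell(f_0,f_1)=\prod_{b_0,b_1}\ \prod_{b:B_\ell(b_0,b_1)}Y_\ell(b;f_0b_0,f_1b_1).
\]
\end{lemma}
\begin{proof}
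Consider a substitution applied to $(\gamma,y)$. If it sends $y$ to a name $y'$, then no other name is sent to
$y'$, so the rest of it is an arbitrary substitution $I-y\to I'-y'$. If it sends $y$ to $\varepsilon$, the rest of
it is an arbitrary substitution $I-y\to I'$. Elements $(\gamma,\varepsilon)$ keep their second component. Hence
the category of elements of $\Xi\otimes\II$ is equivalent to the product of that of $\Xi$ with the category
$0\leftarrow\ell\to1$. The formulas are the usual ones for diagrams of this shape.
\end{proof}

Evaluation of a line gives a map $P\Gamma\otimes\II\to\Gamma$. Pulling back a family $X$ along it gives the span
with components $X(\gamma_0)$, $X(\gamma_1)$, and $X_\ell(\gamma;-,-)$, so our two uses of $\ell$ agree. Over a
line $\varphi$ in $\Phi$, the span $[\varphi]$ has ends $[\varphi_0]$, $[\varphi_1]$ and line component
$[\forall\varphi]$.

\section{Schema}\label{sec:schema}

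Fix a context $\Gamma$ and a Kan type $\Delta$ over it, the type of \emph{indices}. We work in context $\Gamma$.
Definitions~\ref{def:rule} and~\ref{def:algebra} and Theorem~\ref{thm:free} proceed together, by induction on the
length of a list $\K$ of rules. The theorem supplies the free $\K$-algebra $F_\K(V,\iota)$ on a type $V$ of
generators with indices $\iota:V\to\Delta$. Its elements serve as boundary terms with variables in $V$.

\begin{definition}\label{def:rule}
A \emph{rule} that extends a list $\K$ consists of
\begin{enumerate}
\item a type $A$ of non-recursive arguments, and a result index $o:A\to\Delta$;
\item for $a:A$, a type $B\,a$ of recursive positions, and their indices $\iota\,a:B\,a\to\Delta$;
\item a map $\xi:A\to\Phi$, and a \emph{boundary} $m:\prod_a[\xi\,a]\to F_\K(B\,a,\iota\,a)(o\,a)$.
\end{enumerate}
\end{definition}

The rule $\fcom$ of \emph{formal composition} has arguments $(p,\varphi):(\JJ\to\Delta)\times\Phi$ and result
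index $p\,1$. Its positions are the $j:\JJ$ satisfying $\varphi\vee j=0$, with indices $p\,j$. Its boundary is
defined on $\varphi$, and is the variable at position $1$. It plays the part of both the formal homogeneous
composites and the formal coercions of \cite{ch}.

\begin{definition}\label{def:signature}
A \emph{constructor of dimension $n$} is a rule with arguments $(a,r):A\times\JJ^n$ such that
\begin{enumerate}
\item $o$, $B$, and $\iota$ do not depend on $r$;
\item $A$ is Kan over $\Gamma$, and $B$ is Kan over $\Gamma.A$;
\item $\xi$ is a boundary formula in $r$.
\end{enumerate}
A \emph{signature} is a list consisting of $\fcom$ followed by finitely many constructors. Its \emph{parameters}
are $\Delta$ and the types $A$ and $B$ of its constructors.
\end{definition}

Thus a boundary may mention recursive arguments, earlier constructors, and formal composites, nested to any
depth. A constructor with several recursive arguments takes a finite sum for $B$. Finite sums of Kan types are
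Kan by Lemma~\ref{lem:kan}, because a line stays in one summand.

\section{Algebras}\label{sec:algebras}

\begin{definition}\label{def:algebra}
A \emph{$\K$-algebra} is a family $X$ over $\Delta$ with, for each rule $c$ of $\K$, an operation
\[
c^X:\prod_{a:A}\Bigl(\prod_{b:B\,a}X(\iota\,a\,b)\Bigr)\to X(o\,a)
\qquad\text{such that}\qquad c^X(a,f)=(m\,a)\langle f\rangle\ \text{ on }\xi\,a.
\]
Here $(-)\langle f\rangle$ is the homomorphism, for the rules before $c$, that extends $f$ to the free algebra. A
\emph{homomorphism} is a map over $\Delta$ that commutes strictly with the operations.
\end{definition}

Algebras need not be Kan. An algebra for $\fcom$ alone is just a family with composition over $\Delta$. By
freeness, a homomorphism $\pi$ satisfies $\pi(t\langle f\rangle)=t\langle\pi\circ f\rangle$. It follows that for
an algebra $X$ and any type $E$, the family $\delta\mapsto(E\to X\,\delta)$ is an algebra under the pointwise
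operations, and that the constant map into it is a homomorphism.

Let $\K$ be a signature, $X$ a $\K$-algebra, and $D$ a family with composition over $\sum_\delta X\,\delta$. We
omit the argument $\delta$ of $D$ when it is determined. By Proposition~\ref{prop:standard}(a), the family
$\widetilde D\,\delta=\sum_{x:X\delta}D\,x$ is an algebra for $\fcom$, and its projection to $X$ is a
homomorphism.

\begin{definition}\label{def:method}
Suppose that $\widetilde D\to X$ is a homomorphism of algebras for the rules before a constructor $c$. A
\emph{method} for $c$ is a term
\[
a:A,\quad r:\JJ^n,\quad f:\prod_b X(\iota\,a\,b),\quad \sigma:\prod_b D(f\,b)
\quad\vdash\quad c^D(a,r,f,\sigma):D(c^X(a,r,f))
\]
that is equal on $\xi(r)$ to the second component of $m(a,r)\langle\lambda b.(f\,b,\sigma\,b)\rangle$.
\end{definition}

The condition is well typed because the projection is a homomorphism. A method is exactly what is needed to make
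$\widetilde D\to X$ a homomorphism of algebras for $c$ as well. Methods can therefore be chosen one constructor at
a time.

\section{Inductive types}\label{sec:inductive}

Free algebras consist of well-founded trees, as in \cite{chm}. No quotient is needed, because we can decide at
each stage whether a boundary equation applies.

\begin{theorem}\label{thm:free}
For every list of rules $\K$ and every $\iota:V\to\Delta$ there is a free $\K$-algebra $F_\K(V,\iota)$. It
commutes strictly with substitution in $\Gamma$. It is small if $\Delta$, $V$, and all the types $A$ and $B$ are.
\end{theorem}
\begin{proof}
\emph{Trees.} Define the trees at $\rho\in\Gamma(I)$, each with an index in $\Delta(\rho)$, inductively.
\begin{itemize}
\item For $v\in V(\rho)$ there is a tree $\var(v)$ with index $\iota\,v$.
\item For a rule $c$ and $a\in A(\rho)$ with $\xi\,a\neq\top$, there is a tree $c(a,f)$ with index $o\,a$. Here
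$f$ assigns to each $g:I\to I'$ and $b\in B(\rho g,ag)$ a tree $f(g,b)$ at $\rho g$ with index $\iota\,(ag)\,b$.
\end{itemize}
Put $f^g(h,b)=f(gh,b)$. For a tree $t$ whose variables are positions of $f$, define \emph{grafting} by
\[
\var(b)[f]=f(\mathrm{id},b),\qquad c'(a',f')[f]=c'(a',f'[f]),\qquad\text{where } f'[f](g,b')=f'(g,b')[f^g].
\]
Induction on $t$ gives the associativity law $t[f'][f]=t[f'[f]]$. The boundary of each rule consists of trees for
the earlier rules, so we may define the action of substitutions by
\[
\var(v)g=\var(vg),\qquad
c(a,f)g=\begin{cases}c(ag,f^g)&\text{if }\xi(ag)\neq\top,\\ (m(ag))[f^g]&\text{if }\xi(ag)=\top.\end{cases}
\]
Call $f$ \emph{natural} if $f(g,b)h=f(gh,bh)$ for all $g,b,h$. Call a tree \emph{good} if all families occurring
in it are natural. For natural $f$ we have
\[
(t[f])g=(tg)[f^g].\tag{$*$}
\]
For a variable this is naturality of $f$. For a node it holds by definition in the first case above, and by
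associativity in the second.

By $(*)$ and induction on $t$, grafting a natural family of good trees onto a good tree gives a good tree. So
substitutions preserve good trees. Clearly $t\,\mathrm{id}=t$. The equation $(tg)h=t(gh)$ for a good tree
$t=c(a,f)$ is immediate if $\xi(ag)\neq\top$. Otherwise it follows from $(*)$ and the naturality of $m$. The good
trees therefore form a family, which we take as $F_\K(V,\iota)$.

\emph{Operations.} The operation for $c$ sends $(a,f)$ to $c(a,f)$ if $\xi\,a\ne\top$, and to $(m\,a)[f]$
otherwise. It is natural by the definition of the action and $(*)$. By associativity, grafting is a homomorphism
that extends $f$. Hence $t[f]=t\langle f\rangle$, and the boundary equations hold.

\emph{Freeness.} Let $X$ be an algebra and $e:\prod_v X(\iota\,v)$. Define a relation $\Downarrow$ inductively:
$\var(v)\Downarrow e\,v$, and $c(a,f)\Downarrow c^X(a,\bar f)$ whenever $\bar f$ is a natural family in $X$ with
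$f\Downarrow\bar f$ pointwise. By induction it is single-valued. If $f\Downarrow\bar f$ pointwise and $t$ is a
good tree for the rules before $c$, then induction on $t$ gives $t[f]\Downarrow t\langle\bar f\rangle$. Together
with the boundary equations of $X$, this shows that $t\Downarrow x$ implies $tg\Downarrow xg$. So the values of a
natural family again form a natural family, and by induction every good tree has a value. The resulting map
preserves the operations, by definition if $\xi\,a\neq\top$ and by the statement about $t[f]$ otherwise. It is the
only homomorphism extending $e$, by induction on trees.

The trees at $\rho$ are built only from the fibers of the given families over the cubes $\rho g$, and do not
mention $\rho$ itself. This gives stability and smallness. By stability, the universal property holds in every
context over $\Gamma$.
\end{proof}

\begin{definition}
The \emph{inductive family} of a signature $\K$ is the initial algebra $T=F_\K(\varnothing)$.
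\end{definition}

\begin{corollary}[Induction]\label{cor:induction}
Let $X$ be a $\K$-algebra and $\pi:T\to X$ the homomorphism. Let $D$ have composition over
$\sum_\delta X\,\delta$ and a method for every constructor. Then there is $\elim:\prod_\delta\prod_{t:T\delta}D(\pi\,t)$
with
\[
\elim(c^T(a,r,f))=c^D(a,r,\pi\circ f,\elim\circ f).
\]
It commutes with substitution in $\Gamma$.
\end{corollary}
\begin{proof}
Take the second component of the unique homomorphism $T\to\widetilde D$. By uniqueness, its first component is
$\pi$ and it commutes with substitution.
\end{proof}

\section{Typing rules}\label{sec:rules}

Fix a signature with inductive family $T$. The introduction rules and boundary equations are the algebra
structure of $T$. Our main task is the formation rule, which says that $T$ is Kan over $\Gamma.\Delta$.

\subsection{Induction on lines}

Pull back the signature to $\Theta=P\Gamma\otimes\II$. By Theorem~\ref{thm:free}, the pullback of $T$ is its
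inductive family. We describe families over $\Theta$ as spans in the context $\gamma:P\Gamma$, which we hold fixed
and omit from the notation.

\begin{lemma}\label{lem:main}
Let $X$ be an algebra over $\Theta$, and let $\pi:T\to X$ be the homomorphism. Suppose that
$X_\ell(\delta;x_0,x_1)$ has composition over $(\delta,x_0,x_1)$, where $\delta$ ranges over lines in $\Delta$.
Then for every such $\delta$ and every $t_0:T_0\,\delta_0$ there are
\[
s(\delta,t_0):X^\to(\delta;\pi\,t_0)\qquad\text{and}\qquad
h:\prod_{t:T^\to(\delta;t_0)}\Path\bigl(s(\delta,t_0),\pi\,t\bigr).
\]
The same holds with the two ends exchanged.
\end{lemma}
\begin{proof}
We exhibit $s$ and $h$ as two components of a single section, given by Corollary~\ref{cor:induction} in context
$\Theta$.

\emph{Step 1: the motive.} Define a span $D$ over $\sum_\delta X\,\delta$ by
\[
D_0(\delta_0,x_0)=\prod_{\delta:\Delta^\to(\delta_0)}X^\to(\delta;x_0),\qquad
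D_1=1,\qquad
D_\ell(\delta,x;q)=\Path_{X^\to(\delta;x_0)}(q\,\delta,\,x).
\]
In the last formula, $x$ is a line over $\delta$ and $q:D_0(\delta_0,x_0)$; we omit the trivial end in $D_1$. A
section of $D$ along $\pi$ is precisely a pair $(s,h)$.

Since $X$ is an algebra, $X_1$ has composition over $\Delta_1$. With the hypothesis on $X_\ell$, this shows that
$X^\to$ has composition over $(\delta,x_0)$. The types $\Delta^\to(\delta_0)$ are extensible because $\Delta$ is
Kan. By Proposition~\ref{prop:standard}(a,b), $D_0$ has composition over $(\delta_0,x_0)$, and $D_\ell$ has
composition over $(\delta,x,q)$.

\emph{Step 2: $D$ has composition.} By Lemma~\ref{lem:span}, we must solve composition problems at the two ends
and lines of such problems. At the end $1$ there is nothing to do. At the end $0$ we use composition in $D_0$.

A line of problems includes a problem $(p_0,\varphi_0,u_0)$ at $0$, a line $\varphi$ in $\Phi$, and functions
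$p_\ell$ and $u_\ell$ defined on lines in $\JJ$. We evaluate these functions only at constant lines $j$. Then
$p_\ell$ is a path of lines whose $0$-ends form $p_0$, and $u_\ell\,j:D_\ell(p_\ell\,j;u_0\,j)$ is defined on
$\forall\varphi\vee j=0$. Let $w=\fil(p_0,\varphi_0,u_0)$. Since $\forall\varphi$ implies $\varphi_0$, we have
$w\,j=u_0\,j$ on $\forall\varphi\vee j=0$. So we can form
\[
\com\bigl(\lambda j.(p_\ell\,j,\,w\,j),\ \forall\varphi,\ u_\ell\bigr):D_\ell(p_\ell\,1;w\,1).
\]
Its end $w\,1$ is the composite chosen at $0$, and it equals $u_\ell\,1$ on $\forall\varphi$, as required.

\emph{Step 3: lines of arguments.} Fix a constructor $c$, and consider the span of triples $(a,f,\sigma)$ from
Definition~\ref{def:method}. We claim that the type $G$ of its lines starting at a given $(a_0,f_0,\sigma_0)$ is
extensible.

The lines $a$ starting at $a_0$ form an extensible type, as $A$ is Kan. Fix one. By Lemma~\ref{lem:span}, and
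after grouping the lines of $B$ by their $1$-ends, the lines of pairs $(f,\sigma)$ over $a$ starting at
$(f_0,\sigma_0)$ form the type
\[
\prod_{b_1:B_1a_1}\ \ \sum_{x_1:X_1(\iota\,a_1\,b_1)}\ \ \prod_{b:B^\leftarrow(a;b_1)}R(x_1,b),
\]
where
\[
R(x_1,b)=\sum_{x:X_\ell(\iota\,a\,b;\ f_0b_0,\ x_1)}\Path\bigl(\sigma_0\,b_0\,(\iota\,a\,b),\ (x_1,x)\bigr).
\]
For fixed $x_1$, the family $R$ has composition over $b$. For fixed $b$, the type $\sum_{x_1}R(x_1,b)$ is
extensible by Proposition~\ref{prop:standard}(d). The type $B^\leftarrow(a;b_1)$ is extensible, as $B$ is Kan,
and so has a contraction. Lemma~\ref{lem:spread}, with $\chi$ an arbitrary constant cofibration, now says that
$\sum_{x_1}\prod_b R(x_1,b)$ is extensible. The claim follows by Proposition~\ref{prop:standard}(b).

\emph{Step 4: the methods.} Suppose that methods have been chosen for the constructors before $c$. Let $Z$ be the
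span of tuples $z=(a,r,f,\sigma)$, and write $c\,z$ for $c^X(a,r,f)$ together with its index. The method for $c$
is prescribed on $\xi(r)$. In components, we are given
\[
q^\circ(z_0):D_0(c\,z_0)\ \text{ on }\xi(r_0),\qquad
e^\circ(z):D_\ell(c\,z;q^\circ(z_0))\ \text{ on }\forall\xi(r),
\]
for ends $z_0$ and lines $z$ respectively, and we must extend both. We will not need to know anything about the
boundary terms from which they arise.

Fix $z_0$. The type $K=Z^\to(z_0)$ is the product of $G$ with the type of lines in $\JJ^n$ starting at $r_0$.
Contract the first factor by Step 3 and the second by Lemma~\ref{lem:mix}, and let $\bar z$ be the center. Put
$\chi(z)=\forall\xi(r)$. Then $\chi(z)$ implies $\chi(z^j)$, and $\chi(\bar z)=\xi(r_0)$ because $\bar r$ is
constant. For each $q:D_0(c\,z_0)$, the family $D_\ell(c\,z;q)$ has composition over $z:K$ by Step 1. The type
$\sum_q D_\ell(c\,\bar z;q)$ is extensible by Proposition~\ref{prop:standard}(e), applied over
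$\Delta^\to(o\,a_0)$. Lemma~\ref{lem:spread} gives the two extensions.

Corollary~\ref{cor:induction} now yields $(s,h)$. All hypotheses are symmetric in the two ends, which gives the
last sentence of the lemma.
\end{proof}

\subsection{Coercion}

We would like to take $X=T$ in Lemma~\ref{lem:main}, but its hypothesis is not yet available. Formal composition
does not supply it. A formal composite over a line needs a tube defined on \emph{all} lines in $\JJ$, whereas a
composition problem in $T_\ell$ provides one only on the constant lines. We therefore begin with an algebra that
forgets the lines.

\begin{lemma}\label{lem:tlids}
The family $T$ over $\Gamma.\Delta$ has lids.
\end{lemma}
\begin{proof}
Let $E$ be the proposition over $\Theta$ that holds exactly at the end $1$. As a span, it has $E_0=\varnothing$,
$E_1=1$, and no lines. Consider the algebra $X\,\delta=(E\to T\,\delta)$. By Lemma~\ref{lem:span},
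\[
X_0=1,\qquad X_1=T_1,\qquad X_\ell=1.
\]
The hypothesis of Lemma~\ref{lem:main} holds trivially. We have $X^\to(\delta;*)\cong T_1\,\delta_1$, and the
homomorphism $\pi$, which is the constant map, sends a line to its $1$-end. So we obtain
\[
\coe(\delta,t_0):T_1\,\delta_1,\qquad h(t):\Path(\coe(\delta,t_0),\,t_1)\quad\text{for }t:T^\to(\delta;t_0).
\]
A line in $\Gamma.\Delta$ is a pair $(\gamma,\delta)$. Given $t_0$ and $u:[\varphi]\to T^\to(\delta;t_0)$, take as
lid
\[
\fcom\bigl(\lambda j.\,\delta_1,\ \varphi,\ \lambda j.\,[\,\varphi\mapsto h(u)\,j,\ \ j=0\mapsto\coe(\delta,t_0)\,]\bigr).
\]
On $\varphi$ it equals $h(u)\,1=u_1$.
\end{proof}

\subsection{Filling}

\begin{theorem}\label{thm:kan}
The family $T$ is Kan over $\Gamma.\Delta$, and its Kan structure commutes with substitution in $\Gamma$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:tlids} and~\ref{lem:lids}, $T_\ell$ has composition. So Lemma~\ref{lem:main} applies with
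$X=T$ and $\pi$ the identity, and gives a contraction of each $T^\to(\delta;t_0)$. This type has composition,
because $T_1$ and $T_\ell$ do. It is therefore extensible by Proposition~\ref{prop:standard}(c). Exchanging the
ends shows that $T^\leftarrow$ is extensible, and Lemma~\ref{lem:kan} gives the Kan structure.

A map $\Gamma'\to\Gamma$ induces a map $\Theta'\to\Theta$, and pullback along it is reindexing of spans along
$P\Gamma'\to P\Gamma$. The motives and methods in Lemma~\ref{lem:main} are terms in context $\gamma$, built from
the signature, the Kan structures of its parameters, and the given structure on $X$. They therefore commute with
this reindexing, and so do the sections of Corollary~\ref{cor:induction}. The constructions of
Lemmas~\ref{lem:kan} and~\ref{lem:lids} are also natural in $\Gamma$.
\end{proof}

\subsection{Elimination}

\begin{theorem}\label{thm:main}
For every signature, $T$ is a Kan type, and it is small if the parameters are. For every Kan type $D$ over
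$\Gamma.\Delta.T$ with a method for each constructor, there is a section $\elim$ of $D$ such that
\[
\elim(c^T(a,r,f))=c^D(a,r,f,\elim\circ f)
\]
for every constructor $c$, of any dimension. The type, its constructors, and its eliminator commute strictly with
substitution.
\end{theorem}
\begin{proof}
The first sentence is Theorems~\ref{thm:free} and~\ref{thm:kan}, since $\JJ$ and $\Phi$ are small. By
Lemma~\ref{lem:lids}, $D$ has composition, naturally in $\Gamma$. Apply Corollary~\ref{cor:induction} with $X=T$.
\end{proof}

Small Kan types correspond naturally to maps into $U$, so the theorem also provides codes in the universe that
commute with substitution. It remains to see that cubes with a prescribed boundary, such as the values of
methods, form types of the model.

\begin{proposition}\label{prop:path}
Let $X$ be Kan over $\Gamma\times\JJ^n$, let $\xi$ be a boundary formula, and let $u\,r:X\,r$ be defined on
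$\xi(r)$. Then the type of all $f:\prod_r X\,r$ that extend $u$ is Kan over $\Gamma$. In particular, Kan types are
closed under dependent $\Path$ types.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:span}, a line starting at $f_0$ assigns to each $r_1:\JJ^n$ an element $x_1:X_1\,r_1$, together
with an element of $X_\ell(r;f_0r_0,x_1)$ for each line $r$ ending at $r_1$. The first is prescribed by $u$ on
$\xi(r_1)$, and the second on $\forall\xi(r)$. To extend such data from a cofibration $\varphi$, fix $r_1$ and
apply Lemma~\ref{lem:spread}, with the contraction of Lemma~\ref{lem:mix} and $\chi(r)=\varphi\vee\forall\xi(r)$.
The family $X_\ell$ has composition by Lemma~\ref{lem:lids}. The sum over $x_1$ at the center is
$X^\to(\bar r;f_0r_1)$, which is extensible. The other direction is symmetric.
\end{proof}

\section{Examples}\label{sec:examples}

A \emph{point constructor} has dimension $0$ and $\xi=\bot$. A \emph{path constructor} has dimension $1$ and
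$\xi(r)=(r=0\vee r=1)$; we write $t\rightsquigarrow t'$ for its two boundary terms. A signature is
\emph{one-dimensional} if it has only these two kinds of constructor, with boundary terms built from recursive
arguments and point constructors. Except in the last example, $\Delta=1$.

\paragraph{$\mathsf{W}$-types and pushouts}
A single point constructor gives a $\mathsf{W}$-type. The pushout of $F:C\to A$ and $G:C\to B$ has point
constructors $\mathsf{inl}(a)$ and $\mathsf{inr}(b)$ and a path constructor
$\mathsf{glue}(c):\mathsf{inl}(F\,c)\rightsquigarrow\mathsf{inr}(G\,c)$. Suspensions, and hence spheres, are
special cases.

\paragraph{Circle and torus}
The circle has $\base$ and $\lp:\base\rightsquigarrow\base$. The torus has $\base$, two loops $\mathsf{p}$ and
$\mathsf{q}$, and a constructor $\mathsf{surf}(r,s)$ of dimension $2$. Its boundary is $\mathsf{q}(s)$ where
$r=0$ or $r=1$, and $\mathsf{p}(r)$ where $s=0$ or $s=1$. These terms agree at the corners in the free algebra.

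\paragraph{Truncations and localizations}
The propositional truncation of $A$ has $\eta(a)$ for $a:A$ and $\mathsf{sq}(t,t'):t\rightsquigarrow t'$. The
$n$-truncation has $\eta(a)$, a point $\mathsf{hub}(f)$ for each $f:S^{n+1}\to T$, and
$\mathsf{spoke}(x,f):\mathsf{hub}(f)\rightsquigarrow f\,x$. The localization of $A$ at maps $F_i:M_i\to N_i$ has
$\eta(a)$, points $\mathsf{e}(i,y,f)$ and $\mathsf{e}'(i,y,f)$ for $y:N_i$ and $f:M_i\to T$, and path constructors
\[
\mathsf{e}(i,F_i\,x,f)\rightsquigarrow f\,x,\qquad
\mathsf{e}'(i,y,g\circ F_i)\rightsquigarrow g\,y\qquad(x:M_i,\ g:N_i\to T).
\]
These are the standard presentations; see \cite[\S7]{ch}.

\paragraph{Identity types}
With $\Delta=A\times A$ and a point constructor $\mathsf{refl}(a)$ of index $(a,a)$, we obtain a type $\Id_A$ whose
eliminator computes strictly. Such types were first constructed in this model by Swan \cite{swan14}. The types
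$\Id_A$ and $\Line_A$ are equivalent, since both satisfy path induction. So function extensionality and univalence
hold for $\Id$.

\section{Relationship with HoTT and native paths}\label{sec:hott}

In the HoTT Book, a path constructor is an element $p$ of an identity type, and its method is an identification
$\mu:\Id(p_*u,v)$. The eliminator computes judgmentally on point constructors. On a path constructor it comes with
an identification of $\mathsf{apd}(\elim,p)$ with $\mu$.

\begin{corollary}\label{cor:book}
For every one-dimensional signature, the BCH model validates these rules, and its universes are closed under the
resulting type former.
\end{corollary}
\begin{proof}
Let $A$ be Kan and $a:A$. The Kan type $\sum_b\Path(a,b)$ has a contraction, and applying $\res$ shows that it is
contractible in the model. By \cite[Theorem 5.8.2]{book}, the map $p\mapsto\hat p$ from $\Id(a,b)$ to
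$\Path(a,b)$ that sends $\mathsf{refl}$ to the constant path is an equivalence.

Let $D$ be Kan over $A$, and suppose that $q:\Path(a,b)$ is identified with $\hat p$. There are equivalences
\[
E:\Id(p_*u,v)\simeq\Path_{D\circ q}(u,v)
\]
such that $E(\mathsf{apd}(f,p))$ is identified with $f\circ q$ for every section $f$. Indeed, all these types are
Kan by Proposition~\ref{prop:path}. So path induction reduces the claim to $q=\hat p$ and then to
$p=\mathsf{refl}$, where $E$ is the equivalence just found.

Now let $q=\lambda r.\,c^T(a,r,f)$ be a path constructor. Take its preimage $p$ as the constructor of the Book.
Given a method $\mu$ in the sense of the Book, use $E(\mu)$ in Theorem~\ref{thm:main}. The eliminator computes
strictly on point constructors, and $\elim\circ q=E(\mu)$. So $E(\mathsf{apd}(\elim,p))$ is identified with
$E(\mu)$, and we cancel $E$.
\end{proof}

One can also state the rules with native paths. A path constructor is then a line, and its method is a line over
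it. Functions act directly on lines, so it makes sense to ask that the eliminator send the constructor to the
method \emph{strictly}. This is the rule that the forbidden diagonal of the introduction would have satisfied.

\begin{theorem}\label{thm:taboo}
Let $S$ be a cubical set with a point $\base$ and a line $\lp$ from $\base$ to $\base$. Suppose that for every
small Kan type $X$ in any context $\Gamma$, with $b:X$ and $l:\Line_X(b,b)$, there is a map $R:S\to X$ in context
$\Gamma$ that sends $\base$ to $b$ and $\lp$ to $l$ strictly. Then every small proposition is decidable.
\end{theorem}
\begin{proof}
Let $\psi$ be a small proposition. Put $v_0=\{*\}$ and $v_1=\{*\mid\psi\}$, so that $v_0=v_1$ if and only if
$\psi$. An element of $X(I)$ labels each vertex of the $I$-cube by an element of $\{v_0,v_1\}$, and each edge as
\emph{plain} or \emph{marked}, so that the two ends of a marked edge have equal labels. A substitution $I\to I'$
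gives a map from the $I'$-cube to the $I$-cube that takes each edge to an edge or a vertex. We pull back labels
along it, and call collapsed edges plain.

The cubical set $X$ is extensible: label the missing vertices $v_0$ and the missing edges plain. An open box is a
partial element on a cofibration, so $X$ is Kan. Take $\Gamma=X$ and let $b$ be the variable. Let
$l(\rho)\in X(I,y)$ have $\rho$ on both $y$-faces, with all edges in direction $y$ marked. This is natural in
$\rho$, so we obtain $R:\Gamma\times S\to X$.

Let $\rho\in\Gamma(\{x\})$ be the plain edge from $v_0$ to $v_1$, and put $d=R(\rho,\lp(x))$. The equation for
$\base$ shows that $d$ is an edge from $v_0$ to $v_1$. If $d$ is marked, then $v_0=v_1$, so $\psi$ holds. If $\psi$
holds, then $\rho$ is the constant line at $v_0$. The equation for $\lp$ then gives $d=l(v_0)$, which is marked.
So $\psi$ is equivalent to the decidable statement that $d$ is marked.
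\end{proof}

\begin{theorem}\label{thm:classical}
Assume excluded middle. For every one-dimensional signature, $T$ has an eliminator into small Kan types that takes
native lines as the methods for path constructors. It computes strictly on all constructors and commutes with
substitution.
\end{theorem}
\begin{proof}
Take $\res(\lambda r.\,c^T(a,r,f))$ as the native form of a path constructor. By Theorem~\ref{thm:main}, it
suffices to turn each native method $p$ into a path $\tilde p$ with $\res(\tilde p)=p$, naturally in the context.
We do so once, in the generic context
\[
W=\bigl(X:\JJ\to U,\ \ a:X\,0,\ \ b:X\,1,\ \ p\text{ a line from $a$ to $b$ over }\res(X)\bigr),
\]
and obtain all other cases by substitution.

As $b$ varies, the paths from $a$ to $b$ and the lines from $a$ to $b$ form Kan families, by
Proposition~\ref{prop:path} and Lemma~\ref{lem:lids}. Their total spaces are extensible, by $\fil$ and by
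Lemma~\ref{lem:kan} respectively. So $\res$ is a fiberwise equivalence. We obtain $p':\Path_X(a,b)$ and a line $H$
from $\res(p')$ to $p$ in the type of lines from $a$ to $b$.

The evident map $W\otimes\II\to W\times\JJ$ is injective. By excluded middle, its image is classified by a
cofibration $\varphi(w,j)$. On $\varphi$, the element $j$ is an endpoint or a name fresh for $w$, so we can
evaluate the square $H$ at $j$. This gives a partial line in $X\,j$ from $p'\,j$ to $p(j)$. Let $\tilde p\,j$ be
its lid. Then $\tilde p\,0=a$, $\tilde p\,1=b$, and $\tilde p\,y=p(y)$ for fresh $y$.
\end{proof}

\section{Related Work}

The model is due to Bezem, Coquand, and Huber \cite{bch14}, with details in Huber's thesis \cite{huber} and the
proof of univalence in \cite{bch19}. The first of these papers sketches a free Kan completion and a propositional
reflection of cubical sets. Swan \cite{swan14} constructs the free Kan fibration on a map, and identity types. To
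our knowledge, none of this work gives higher inductive types with parameters that are stable under substitution
and preserve universe levels.

Our starting point is the work of Cavallo and Harper \cite{ch}. From it we take the shape of the schema, formal
Kan operations for fibers and indices, and the plan of computing the remaining operations by recursion. Coquand,
Huber, and M\"ortberg \cite{chm} develop the corresponding semantics in De Morgan cubical sets, and
Section~\ref{sec:inductive} follows their construction by trees; see also Swan's $\mathsf{W}$-types with reductions
\cite{swanw}. Both \cite{ch} and \cite{chm} use diagonals, and in both the formal composites lie along the same
interval that defines the Kan types. In our setting the two intervals differ. Lemma~\ref{lem:main} and its two
applications are what connect them.

Lumsdaine and Shulman \cite{ls} construct higher inductive types in a class of simplicial model categories. Our
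use of free algebras to specify boundaries is close to their cell monads. Their fibrant replacement does not
preserve smallness of fibers, so it does not give closure of universes. Like \cite{ch} and \cite{ls}, we do not
treat inductive-inductive types.

The calculus of composition along $\JJ$ is that of Cohen, Coquand, Huber, and M\"ortberg \cite{cchm}, in the
internal style of Orton and Pitts \cite{op}. The use of an injective object as an interval goes back to Cisinski
\cite{cisinski}. Cavallo and Sattler \cite{cs} also add structure to a cubical model by changing its interval, in
their case to obtain reversals.

The description of families over an affine interval as relations underlies the model of parametricity of Bernardy,
Coquand, and Moulin \cite{bcm}, the proof of univalence in \cite{bch19}, and later work of Cavallo and Harper
\cite{chp}. Altenkirch and Kaposi \cite{ak} read a line of types as a one-to-one correspondence, which is the
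viewpoint of Lemma~\ref{lem:kan}. We do not claim Lemma~\ref{lem:kan} or Lemma~\ref{lem:span} as new. Finally,
Theorem~\ref{thm:taboo} is in the spirit of Swan's Brouwerian counterexamples to the use of path types as identity
types \cite{swan18}. In both cases a strict equation would require recognizing degenerate cubes.

\appendix
\section{Lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:kan}]
For a family $Y$ and $S\subseteq I$, an \emph{$S$-tube} is a partial element of $Y$ on
$\bigvee_{x\in S}(x=0\vee x=1)$. An open box in $X$ with sides $S$ is exactly an $S$-tube in $X^\to$ or in
$X^\leftarrow$. So it suffices to show that $Y$ is extensible if and only if it has fillers for $S$-tubes that
commute with substitutions sending $S$ to names. One direction is immediate.

For the other, let $S$ be the set of names on which $\varphi\in\Phi(I)$ depends. This set is computable, as
$\Phi(I)$ is finite. By induction on $|S|$, we define $\ext(\varphi,u)$ and show that it commutes with all
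substitutions. If $\varphi=\top$, put $\ext(\varphi,u)=u$. Otherwise, let $\ext(\varphi,u)$ be the filler of the
$S$-tube with faces
\[
\ext\bigl(\varphi(\varepsilon/x),\,u(\varepsilon/x)\bigr)\qquad(x\in S).
\]
These cofibrations depend on fewer names, so the faces are defined and compatible by induction.

Let $g$ be a substitution. If $g$ sends $S$ to names, then $\varphi g\neq\top$ and $\varphi g$ depends exactly on
the image of $S$. Then $\ext(\varphi,u)g=\ext(\varphi g,ug)$ by uniformity of the fillers and induction. Otherwise
$g$ factors through some $(\varepsilon/x)$ with $x\in S$, and the equation follows from the choice of that face
and induction. Naturality and the case $\varphi=\top$ show that $\ext(\varphi,u)$ extends $u$. The construction
inspects only $\varphi$, so it commutes with substitution in the base.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lids}]
Given a composition problem $(p,\varphi,u)$ in $X$, evaluate $p$ and $u$ at a fresh name. This gives a line
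$\res(p)$ in $\Gamma$ and, on $\varphi$, a line over it from $u\,0$ to $u\,1$. Its lid is the required composite.

Next we show that $X_\ell$ has lids, so that it has composition by the same argument. A lid problem for $X_\ell$
at stage $I$ involves two fresh names: the direction $y$ of the elements of $X_\ell$, and the direction $z$ of the
problem. Read it as a lid problem for $X$ at stage $(I,y)$ in direction $z$, with cofibration
$\varphi\vee y=0\vee y=1$. On the last two faces, use the given lines of endpoints. The lid of this problem is a
line in direction $y$ with the required ends and the required restriction to $\varphi$. If $X$ is Kan, the same
reading turns extension problems for $(X_\ell)^\to$ and $(X_\ell)^\leftarrow$ into ones for $X^\to$ and
$X^\leftarrow$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Note that $\chi(k)$ implies $\chi(k^0)=\chi(\bar k)$, so the data are well typed. Extend the pair
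$(v^\circ,e^\circ(\bar k))$ from $\chi(\bar k)$ to a total pair $(v,\bar e)$. For $k:K$, compose in $R(v,-)$:
\[
e(k)=\com\bigl(\lambda j.\,k^j,\ \chi(k),\ \lambda j.\,[\,\chi(k)\mapsto e^\circ(k^j),\ \ j=0\mapsto\bar e\,]\bigr).
\]
The first clause is defined because $\chi(k)$ implies $\chi(k^j)$. The two clauses agree because $\bar e$ extends
$e^\circ(\bar k)$. On $\chi(k)$ we have $e(k)=e^\circ(k^1)=e^\circ(k)$.
\end{proof}

\end{document}
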